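\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\Pt}{\mathcal{P}_2(\R^d)}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ep}{\epsilon}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\Law}{\operatorname{Law}}
\newcommand{\jp}[1]{\langle #1\rangle}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[A short proof of the rate of homogenization]{A short proof of the rate of homogenization for fully-coupled McKean-Vlasov SDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

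\begin{document}

\begin{abstract}
Bezemek and Spiliopoulos proved that the slow component of a fully-coupled slow-fast McKean-Vlasov system converges in law to its homogenized limit at rate $\ep$. We give a short proof, under weaker smoothness assumptions. A fixed-time ergodic estimate shows that the law of the slow component traces a curve whose length, in a weak metric, is bounded uniformly in $\ep$. The law can then be treated as a parameter, and one corrector, a linear Kolmogorov equation on $\R^d$ and Gronwall's inequality finish the argument. We use no PDE or It\^o formula on Wasserstein space, no doubled Poisson equation and no second-order corrector.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the limit $\ep\to0$ in the slow-fast McKean-Vlasov system
\begin{equation}\label{eq:system}
\begin{aligned}
dX^\ep_t&=\Bigl[\frac1\ep b+c\Bigr]dt+\sigma\,dW_t, & X^\ep_0&=\eta,\\
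dY^\ep_t&=\Bigl[\frac1{\ep^2}f+\frac1\ep g\Bigr]dt+\frac1\ep\bigl[\tau_1\,dW_t+\tau_2\,dB_t\bigr], & Y^\ep_0&=\zeta,
\end{aligned}
\end{equation}
in which every coefficient is evaluated at $(X^\ep_t,Y^\ep_t,\mu^\ep_t)$, with $\mu^\ep_t=\Law(X^\ep_t)$. Both components take values in $\R^d$, and $W,B$ are independent $m$-dimensional Brownian motions. The initial pair $(\eta,\zeta)$ is independent of $(W,B)$. The law $\nu$ of $\eta$ lies in the space $\Pt$ of probability measures with finite second moment, and $\zeta$ has moments of all orders.

For coefficients that do not depend on the law, the limit is classical \cite{PSV,PV}, and R\"ockner and Xie \cite{RX} found the rate of weak convergence. For \eqref{eq:system}, the limit and the rate are due to Bezemek and Spiliopoulos \cite{BS}. Several later papers treat neighboring problems. Hong, Li and Sun \cite{HLS} prove convergence on path space, without a rate, when the fast drift is strongly monotone. Li, Wu and Xie \cite{LWX} obtain the rate $\ep$ while allowing dependence on the law of the fast component, for strongly monotone frozen dynamics that do not depend on the slow position. Zitridis \cite{Z} adds a common noise when $b$ is a multiple of $f$, and recasts the argument of \cite{BS} as an expansion on Wasserstein space.

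To describe the limit, write $z=(x,\mu)$ for the slow parameters and $a=\frac12(\tau_1\tau_1^\top+\tau_2\tau_2^\top)$. The frozen fast process has generator
\[
\cL_z=f(x,y,\mu)\cdot\nabla_y+a(x,y,\mu):\nabla_y^2 .
\]
Under the assumptions of Section~\ref{sec:notation} it has a unique invariant probability measure $\pi_z$. For a function $F(x,y,\mu)$ we put $F_z=F(x,\cdot,\mu)$ and $\bar F(z)=\pi_zF_z=\int F_z\,d\pi_z$. We assume that $\bar b=0$, and let $\Phi$ be the solution of the cell problem
\begin{equation}\label{eq:cell}
\cL_z\Phi_z=-b_z,\qquad \bar\Phi=0,
\end{equation}
that grows polynomially in $y$ together with its first two $y$-derivatives. Set
\begin{equation}\label{eq:coefficients}
\begin{aligned}
\gamma&=c+\partial_x\Phi\,b+\partial_y\Phi\,g+\sum_{i,j}(\tau_1\sigma^\top)_{ij}\,\partial_{y_i}\partial_{x_j}\Phi,\\
D&=D_1+D_1^\top+\tfrac12\sigma\sigma^\top,\qquad D_1=\tfrac12\bigl[b\otimes\Phi+\partial_y\Phi\,\tau_1\sigma^\top\bigr].
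\end{aligned}
\end{equation}
The homogenized equation, driven by a $d$-dimensional Brownian motion $\bar W$, is
\begin{equation}\label{eq:limit}
dX_t=\bar\gamma(X_t,\mu_t)\,dt+\sqrt2\,\bar D^{1/2}(X_t,\mu_t)\,d\bar W_t,\qquad \mu_t=\Law(X_t),\quad \mu_0=\nu .
\end{equation}

Theorem 3.1 of \cite{BS} states that $G(\mu^\ep_t)-G(\mu_t)=O(\ep)$ for smooth functions $G$ on $\Pt$. The difficulty specific to \eqref{eq:system} is that the corrector $\ep\Phi(X^\ep_t,Y^\ep_t,\mu^\ep_t)$ moves with the law. Since $X^\ep$ has a drift of order $1/\ep$, this motion appears to contribute a term of order one. The proof in \cite{BS} uses three Poisson equations besides \eqref{eq:cell}, two of them posed for a pair of independent copies of the system. It also uses the Cauchy problem on Wasserstein space associated with \eqref{eq:limit}, whose solution must have three Lions derivatives \cite{BLPR,CST}. This in turn requires three Lions derivatives of $\Phi$ and of the averaged coefficients.

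We replace these constructions by one estimate, Proposition~\ref{prop:ergodic}: if $F$ is Lipschitz in the slow parameters, then at each fixed time
\begin{equation}\label{eq:intro}
\bigl|\E\bigl[F(X^\ep_t,Y^\ep_t,\mu^\ep_t)-\bar F(X^\ep_t,\mu^\ep_t)\bigr]\bigr|\le C\bigl(\ep+e^{-\kappa t/\ep^2}\bigr).
\end{equation}
Its proof is a telescoping sum, and we use it twice. With $F=b\cdot\nabla\phi$ it cancels the factor $1/\ep$ in the drift, and shows that $t\mapsto\mu^\ep_t$ has bounded length in a metric $\rho$ dual to $C^3$ test functions. The motion of the law therefore changes the corrector by only $O(\ep)$ in total. The second use replaces $\gamma,D$ by $\bar\gamma,\bar D$, which is normally the task of a second-order corrector. Lions derivatives serve only to check that the data are Lipschitz for $\rho$. No solution of any equation is differentiated in the measure.

The ingredients have the following precedents. The perturbed test function goes back to \cite{PSV}, and it is combined with a backward equation to obtain rates in \cite{RX,BS}. Freezing the slow variables on short time blocks is Khasminskii's idea \cite{Kh}. Comparisons of frozen Markov kernels like Lemma~\ref{lem:stability} are familiar from adaptive Monte Carlo \cite{AM}. Fixed-time estimates for the fast variable were obtained by Hou, Li and Xie \cite{HLX} in the averaging regime $b=g=0$, and by Xie and Zhang \cite{XZ} for diffusion approximation without law dependence. The latter have an initial layer as in \eqref{eq:intro}, and also treat the Poisson equation in weighted H\"older spaces. Viewing a McKean-Vlasov equation as a linear non-autonomous one, so as to avoid mean-field PDEs, is the theme of \cite{HLX} and is common in weak error analysis \cite{STT}. An optimal averaging rate without Poisson equations appears in \cite{SWY}. Our contribution is to prove \eqref{eq:intro} for \eqref{eq:system} directly, before any convergence is known, and to deduce the length bound that makes the linear method work in the presence of the drift $b/\ep$.

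Section~\ref{sec:notation} gives the assumptions and lists the classical results that we quote. Section~\ref{sec:main} states the theorem. Section~\ref{sec:ergodic} proves \eqref{eq:intro} and the length bound, Section~\ref{sec:cauchy} treats the linear Cauchy problem, and Section~\ref{sec:proof} completes the proof. Section~\ref{sec:conclusions} discusses the scope of the method. Appendix~\ref{app:frozen} proves the required facts about the frozen process, and Appendix~\ref{app:lions} relates Lions derivatives to $\rho$. No result of \cite{BS} is used.

\section{Notation and Assumptions}\label{sec:notation}

Throughout, $\ep\in(0,1]$, $\jp y=(1+|y|^2)^{1/2}$, and $\Ball_R(y)$ is the open ball of radius $R$ about $y$, with $\Ball_R=\Ball_R(0)$. Constants $C,\kappa>0$ and exponents $p,q\geq 2$ may change from line to line. They never depend on $\ep$, $\nu$ or $z$.

Let $\mathcal T$ be the set of $\phi\in C^3(\R^d)$ with $\|\nabla^j\phi\|_\infty\le1$ for $j=1,2,3$. Define
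\[
\rho(\mu,\mu')=\sup_{\phi\in\mathcal T}\Bigl|\int\phi\,d(\mu-\mu')\Bigr|,\qquad \rho(z,z')=|x-x'|+\rho(\mu,\mu').
\]
Note that $\rho(\Law U,\Law U')\le\E|U-U'|$, so $\rho$ is dominated by the Wasserstein metric $\mathbb W_2$. By mollification, the supremum may be restricted to smooth $\phi\in\mathcal T$ whose derivatives of every positive order are bounded.

For $\alpha\ge0$, let $C^\alpha_p$ be the Banach space of functions of $y$ that are locally of class $C^\alpha$ and have finite norm
\[
\|h\|_{\alpha,p}=\sup_{y}\,\jp y^{-p}\|h\|_{C^\alpha(\Ball_1(y))}.
\]

\begin{defi}\label{def:lip}
We write $F\in\Lip^\alpha_n$ if, for some $p$, the maps $z\mapsto\partial_x^jF_z\in C^\alpha_p$, $0\le j\le n$, are bounded and Lipschitz for $\rho$. If $F$ does not depend on $y$, we write $F\in\Lip_n$.
\end{defi}

These classes are closed under sums and products. If $n\ge1$, the fundamental theorem of calculus shows that the difference quotients of $F_z$ in $x$ converge in the norm of $C^\alpha_p$.

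In the following assumptions, all bounds are uniform in $(x,\mu)$, and $\partial_\mu F[\xi]$ denotes the Lions derivative at the point $\xi\in\R^d$ (see Appendix~\ref{app:lions}).
\begin{enumerate}[label=A\arabic*),ref=A\arabic*]
\item\label{A1} The matrix $a$ is uniformly positive definite. The functions $\tau_1,\tau_2$ and their first two $y$-derivatives are bounded and H\"older continuous in $y$.
\item\label{A2} For some $\beta>0$ we have $f\cdot y\le-\beta|y|^2+C$ and $|f|\le C\jp y$. The first two $y$-derivatives of $f$ are bounded and H\"older continuous in $y$.
\item\label{A3} $\bar b=0$.
\item\label{A4} The coefficients of \eqref{eq:system} are Lipschitz in $(x,y,\mu)$, with the metric $\mathbb W_2$ on $\Pt$, and $g$ is bounded.
\item\label{A5} There are $\theta\in(0,1)$ and $p$ with the following property. Let $n=3$ for $F=f,b,a$, and let $n=2$ for $F=g,c,\sigma,\tau_1$. Then the derivatives
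\[
\partial_x^jF\quad(0\le j\le n+1),\qquad \partial_\xi^k\partial_x^j\partial_\mu F\quad(0\le j\le n,\ 0\le k\le2)
\]
exist, are jointly continuous, and as functions of $y$ are bounded in $C^\theta_p$, uniformly in $(x,\mu,\xi)$.
\item\label{A6} The matrix $\bar D$ is uniformly positive definite.
\end{enumerate}

\begin{remark}\label{rem:assumptions}
Apart from \ref{A5}, these are the assumptions of \cite{BS}. Assumption A5 of \cite{BS} is stronger than ours. It imposes polynomial growth and H\"older continuity in $y$ on $\partial_x^jF$ for $j\le n+2$, on $\partial_\xi^k\partial_x^j\partial_\mu F$ for $j+k\le n+2$ and $k\le4$, and on certain second and third Lions derivatives. It also requires all of these to be Lipschitz in the other variables.
\end{remark}

We use \ref{A5} only through the following consequence, proved in Appendix~\ref{app:lions}:
\begin{equation}\label{eq:data}
f,b,a\in\Lip^\theta_3,\qquad g,c,\sigma,\tau_1\in\Lip^\theta_2 .
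\end{equation}
In particular, for $\alpha\in\{0,\theta\}$ and every $q$,
\begin{equation}\label{eq:Ldiff}
\|(\cL_z-\cL_{z'})v\|_{\alpha,p+q}\le C\rho(z,z')\|v\|_{2+\alpha,q}.
\end{equation}
From \eqref{eq:data} we deduce in Appendix~\ref{app:frozen} that
\begin{equation}\label{eq:regularity}
\Phi\in\Lip^{2+\theta}_3,\qquad \gamma,D\in\Lip^\theta_2,\qquad \bar\gamma,\bar D,\bar D^{1/2}\in\Lip_2 .
\end{equation}
Thus \eqref{eq:system} and \eqref{eq:limit} both have Lipschitz coefficients, and so have unique square integrable solutions \cite[Chapter 4]{CD}.

We quote three further classical results. None of them involves a measure argument or a second time scale.

\smallskip\noindent
\textbf{(K)} \emph{Kolmogorov's equation} \cite[Chapter 2]{Kr}. Suppose that the coefficients of an It\^o SDE are continuous in time and space, and that they and $\phi$ have bounded continuous spatial derivatives of orders $1,\dots,n$, where $n\ge2$. Then the solution $U^{s,x}_t$ started from $x$ at time $s$ is $n$ times differentiable in $x$ in every $L^p$, and its derivatives solve the formally differentiated equations. The function $\E\phi(U^{s,x}_t)$ can be differentiated $n$ times under the expectation, and is a classical solution of the backward equation.

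\smallskip\noindent
\textbf{(H)} \emph{Harris' theorem} \cite[Theorems 1.2 and 1.3]{HM}. Let $P$ be a Markov kernel, and let $\mathcal V\ge1$ satisfy $P\mathcal V\le\lambda\mathcal V+K$ with $\lambda\in(0,1)$. Suppose that $P(y,\cdot)\ge\delta\,\mathfrak m$ for all $y$ with $\mathcal V(y)\le R$, where $R>2K/(1-\lambda)$, $\delta>0$ and $\mathfrak m$ is a probability measure. Then $P$ has a unique invariant probability measure $\pi$, and $|P^nh-\pi h|\le Ce^{-\kappa n}\mathcal V$ whenever $|h|\le\mathcal V$. The constants depend only on $\lambda,K,R,\delta$.

\smallskip\noindent
\textbf{(I)} \emph{Interior estimates} \cite{KS}, \cite[Chapter 3]{Fr}, \cite[Chapter 6]{GT}. Let $L=A(y):\nabla^2+A'(y)\cdot\nabla$ be uniformly elliptic, with bounded Lipschitz coefficients on the ball in question. For classical solutions of $\partial_rw=Lw$, and for $v\in C^2(\Ball_2)$,
\begin{align}
w(\tfrac12,0)&\le C\inf_{\Ball_R}w(1,\cdot)\qquad\text{if $w\ge0$ on $(0,2)\times\Ball_{R+1}$},\label{eq:harnack}\\
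\|w\|_{C^{1+\theta/2,2+\theta}((-1/4,0]\times\Ball_{1/2})}&\le C\sup_{(-1,0]\times\Ball_1}|w|,\label{eq:parabolic}\\
\|v\|_{C^{2+\theta}(\Ball_1)}&\le C\bigl(\|Lv\|_{C^\theta(\Ball_2)}+\|v\|_{C^0(\Ball_2)}\bigr).\label{eq:elliptic}
\end{align}
The constants depend only on $d,\theta,R$, the ellipticity, and the bounds and Lipschitz constants of $A,A'$.

\section{Main Results and an Example}\label{sec:main}

\begin{theorem}\label{thm:main}
Assume \ref{A1}--\ref{A6} and let $T>0$. There is a constant $C(T)$, depending only on $T$, the coefficients and the moments of $\zeta$, such that for all $\nu\in\Pt$ and $\ep\in(0,1]$,
\begin{equation}\label{eq:main}
\sup_{t\in[0,T]}\rho(\mu^\ep_t,\mu_t)\le C(T)\,\ep .
\end{equation}
Consequently, if $G:\Pt\to\R$ is Lions differentiable and $\partial_\xi^k\partial_\mu G$ is bounded and jointly continuous for $k=0,1,2$, then
\begin{equation}\label{eq:mainG}
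\sup_{t\in[0,T]}\bigl|G(\mu^\ep_t)-G(\mu_t)\bigr|\le C(T)\,\ep\,\max_{0\le k\le2}\|\partial_\xi^k\partial_\mu G\|_\infty .
\end{equation}
\end{theorem}

The proof is given in Section~\ref{sec:proof}. For linear test functions, \eqref{eq:main} reads as follows.

\begin{corollary}\label{cor:linear}
Under the same assumptions, for every $\phi\in C^3(\R^d)$ with bounded derivatives,
\[
\sup_{t\in[0,T]}\bigl|\E\phi(X^\ep_t)-\E\phi(X_t)\bigr|\le C(T)\,\ep\,\max_{1\le j\le3}\|\nabla^j\phi\|_\infty .
\]
\end{corollary}

\begin{remark}
The norm of $G$ in \cite[Theorem 3.1]{BS} controls $\partial_\xi^k\partial_\mu G$ for $k\le3$, as well as $G$ itself and certain second and third Lions derivatives. It therefore dominates the maximum in \eqref{eq:mainG}. In view of Remark~\ref{rem:assumptions}, Theorem~\ref{thm:main} contains that theorem in full, including the independence of the constant from $G$ and $\nu$. Likewise, Corollary~\ref{cor:linear} contains \cite[Corollary 3.2]{BS}, which asks for four derivatives of $\phi$.
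\end{remark}

\begin{example}
The integrated Ornstein--Uhlenbeck process shows that the order in \eqref{eq:main} is optimal. Take $d=m=1$, $b=y$, $f=-y$, $\tau_2=\sqrt2$, $\eta=0$ and $\zeta=1$, with the other coefficients zero. Then $\Phi=y$ and $X=\sqrt2\,\bar W$, so $\rho(\mu^\ep_t,\mu_t)\ge\E X^\ep_t=\ep(1-e^{-t/\ep^2})$.
\end{example}

\section{An Ergodic-Type Theorem at Fixed Times}\label{sec:ergodic}

Assumptions \ref{A1}--\ref{A6} are in force from now on. Write $Z_t=(X^\ep_t,\mu^\ep_t)$. We first record that the fast variable has bounded moments, and that $Z$ moves by $O(\ep)$ in one unit of fast time.

\begin{lemma}\label{lem:moments}
For every $p$ we have $\sup_{t\ge0}\E\jp{Y^\ep_t}^p\le C$. If $|t-s|\le\ep^2$, then $\E\rho(Z_t,Z_s)^2\le C\ep^2$.
\end{lemma}

\begin{proof}
Since $a$ and $g$ are bounded, \ref{A2} gives, for all $\ep\in[0,1]$,
\begin{equation}\label{eq:lyapunov}
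(\cL_z+\ep g\cdot\nabla_y)\jp y^p\le-p\beta\jp y^p+C\jp y^{p-1}\le-\beta\jp y^p+C .
\end{equation}
It\^o's formula for $e^{\beta t/\ep^2}\jp{Y^\ep_t}^p$, with localization and Fatou's lemma, yields $\E\jp{Y^\ep_t}^p\le e^{-\beta t/\ep^2}\E\jp\zeta^p+C$. By \eqref{eq:data}, the coefficients $b,c,\sigma$ are bounded by a polynomial in $y$. Hence $\E|X^\ep_t-X^\ep_s|^2\le C(\ep^{-2}|t-s|^2+|t-s|)$. Finally, $\rho(\mu^\ep_t,\mu^\ep_s)\le\E|X^\ep_t-X^\ep_s|$.
\end{proof}

The stochastic integrals below have integrands bounded by a polynomial in the fast variable, so they have mean zero.

\begin{proposition}\label{prop:ergodic}
Let $F\in\Lip^\theta_0$. For all $t\ge0$,
\[
\bigl|\E\bigl[F_{Z_t}(Y^\ep_t)-\bar F(Z_t)\bigr]\bigr|\le C\bigl(\ep+e^{-\kappa t/\ep^2}\bigr).
\]
The constants depend on $F$ only through the exponent, the bound and the Lipschitz constant in Definition~\ref{def:lip}.
\end{proposition}

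\begin{proof}
Let $P^z_r$ be the semigroup of the frozen process, and put $V^z_r=P^z_rF_z-\bar F(z)$. By Lemmas~\ref{lem:decay} and~\ref{lem:stability}, we have $\partial_rV^z_r=\cL_zV^z_r$ for $r>0$, and
\begin{equation}\label{eq:V}
\|V^z_r\|_{0,q}\le Ce^{-\kappa r},\qquad \|V^z_r\|_{2,q}\le\omega(r),\qquad \|V^z_r-V^{z'}_r\|_{0,q}\le Ce^{-\kappa r}\rho(z,z'),
\end{equation}
where $\int_0^\infty\omega(r)\,dr\le C$. We step backward from $t$ in units of fast time. Set
\[
t_j=t-j\ep^2,\qquad I_j=\E V^{Z_{t_j}}_j(Y^\ep_{t_j}),\qquad 0\le j\le N=\lfloor t/\ep^2\rfloor .
\]
We must bound $I_0$, and the first estimate in \eqref{eq:V} gives $|I_N|\le Ce^{-\kappa t/\ep^2}$.

Fix $j<N$. Put $z=Z_{t_{j+1}}$, which is known at time $t_{j+1}$, and $r(s)=(t-s)/\ep^2$. It\^o's formula for $V^z_{r(s)}(Y^\ep_s)$ on $[t_{j+1},t_j]$ gives
\[
\E V^z_j(Y^\ep_{t_j})-I_{j+1}
=\int_{t_{j+1}}^{t_j}\E\Bigl[\Bigl(\frac{\cL_{Z_s}-\cL_z}{\ep^2}+\frac{g_{Z_s}\cdot\nabla_y}{\ep}\Bigr)V^z_{r(s)}(Y^\ep_s)\Bigr]ds .
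\]
(For $j=0$, stop before time $t$ and pass to the limit, using the continuity of $V^z_r(y)$ at $r=0$ and the bound that follows.) By \eqref{eq:Ldiff}, \eqref{eq:V}, the Cauchy--Schwarz inequality and Lemma~\ref{lem:moments}, the integrand is at most $C\ep^{-1}\omega(r(s))$ in absolute value. The integral is therefore bounded by $C\ep\int_j^{j+1}\omega(r)\,dr$. The last estimate in \eqref{eq:V} gives, in the same way,
\[
\bigl|I_j-\E V^z_j(Y^\ep_{t_j})\bigr|\le Ce^{-\kappa j}\,\E\bigl[\rho(Z_{t_j},Z_{t_{j+1}})\jp{Y^\ep_{t_j}}^q\bigr]\le C\ep e^{-\kappa j}.
\]
Summing over $j$, we obtain $|I_0-I_N|\le C\ep$.
\end{proof}

\begin{proposition}\label{prop:length}
For every partition $0=s_0<\dots<s_n\le T$,
\[
\sum_{i=0}^{n-1}\rho(\mu^\ep_{s_{i+1}},\mu^\ep_{s_i})\le C(T+\ep).
\]
\end{proposition}

\begin{proof}
For $\phi\in\mathcal T$, It\^o's formula gives
\[
\int\phi\,d(\mu^\ep_{s_{i+1}}-\mu^\ep_{s_i})=\int_{s_i}^{s_{i+1}}\E\Bigl[\frac1\ep b\cdot\nabla\phi+c\cdot\nabla\phi+\frac12\sigma\sigma^\top:\nabla^2\phi\Bigr]ds,
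\]
with the bracket evaluated at $(X^\ep_s,Y^\ep_s,\mu^\ep_s)$. The last two terms have bounded expectation. The function $F=b\cdot\nabla\phi$ belongs to $\Lip^\theta_0$ uniformly in $\phi$, and $\bar F=0$ by \ref{A3}. Proposition~\ref{prop:ergodic} thus yields
\[
\rho(\mu^\ep_{s_{i+1}},\mu^\ep_{s_i})\le C\int_{s_i}^{s_{i+1}}\bigl(1+\ep^{-1}e^{-\kappa s/\ep^2}\bigr)ds .
\]
Now sum over $i$.
\end{proof}

\section{On the Linear Cauchy Problem}\label{sec:cauchy}

Let $\bar\cL_\mu=\bar\gamma(x,\mu)\cdot\nabla_x+\bar D(x,\mu):\nabla_x^2$. We use the backward equation on $\R^d$ in which the measure argument is the given curve $s\mapsto\mu^\ep_s$. An approximate solution is enough.

\begin{lemma}\label{lem:cauchy}
Let $t\in(0,T]$, and let $\phi\in\mathcal T$ be smooth with bounded derivatives of every positive order. There is a function $u$ on $[0,t]\times\R^d$, with $u$ and $\nabla u$ of class $C^{1,2}$, such that $u(t,\cdot)=\phi$ and
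\begin{gather}
|\nabla u|+|\nabla^2u|+|\nabla^3u|+|\partial_s\nabla u|\le C(T),\label{eq:ubounds}\\
|\partial_su+\bar\cL_{\mu^\ep_s}u|\le C(T)\,\ep .\label{eq:residual}
\end{gather}
The constant does not depend on $t$ or $\phi$.
\end{lemma}

\begin{proof}
Mollify $\bar\gamma(\cdot,\mu^\ep_s)$ and $\sqrt2\,\bar D^{1/2}(\cdot,\mu^\ep_s)$ in $x$ at scale $\ep$, and call the results $\Gamma(s,x)$ and $\Sigma(s,x)$. They are continuous in $s$ and smooth in $x$, with all spatial derivatives bounded. By \eqref{eq:regularity}, they differ from the original coefficients by at most $C\ep$, and their spatial derivatives of orders $0,\dots,3$ are bounded independently of $\ep$.

Let $U^{s,x}$ solve the SDE with drift $\Gamma$ and diffusion coefficient $\Sigma$, and put $u(s,x)=\E\phi(U^{s,x}_t)$. By (K), $u$ is smooth in $x$ and
\[
\partial_su+\Gamma\cdot\nabla u+\tfrac12\Sigma\Sigma^\top:\nabla^2u=0 .
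\]
For $j\le3$, the process $\partial_x^jU^{s,x}$ solves a linear SDE with bounded coefficients, whose forcing terms are bounded by a polynomial in the derivatives of orders $1,\dots,j-1$. The Burkholder and Gronwall inequalities bound each of its moments by a constant $C(T)$, successively for $j=1,2,3$. The chain rule then bounds $\nabla^ju$. Differentiating the equation once in $x$ bounds $\partial_s\nabla u$, and comparing the coefficients gives \eqref{eq:residual}.
\end{proof}

\begin{remark}
Section 5 of \cite{BS} describes obstacles to using a linear equation whose coefficients at $x$ involve the law of the solution started from $\delta_x$. Here the curve of measures does not depend on $x$, so it is never differentiated, and random initial conditions cause no difficulty. The price is the error $\bar\cL_{\mu_s}-\bar\cL_{\mu^\ep_s}$. It is controlled by $\rho(\mu^\ep_s,\mu_s)$, which is the quantity being estimated.
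\end{remark}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Take $t$, $\phi$ and $u$ as in Lemma~\ref{lem:cauchy}. Constants may now depend on $T$, but not on $t$ or $\phi$. We compare both $\E\phi(X^\ep_t)$ and $\E\phi(X_t)$ with $u_0=\int u(0,\cdot)\,d\nu$.

\smallskip\noindent\emph{Step 1: the corrector for a fixed measure.}
With the measure argument fixed at $\mu$, the generator of \eqref{eq:system} is $\mathcal A_\mu=\ep^{-2}\cL_{(x,\mu)}+\ep^{-1}\mathcal B_\mu+\mathcal C_\mu$, where
\[
\mathcal B_\mu=b\cdot\nabla_x+g\cdot\nabla_y+\sum_{i,j}(\tau_1\sigma^\top)_{ij}\,\partial_{y_i}\partial_{x_j},\qquad
\mathcal C_\mu=c\cdot\nabla_x+\tfrac12\sigma\sigma^\top:\nabla_x^2 .
\]
Put $w^\mu(s,x,y)=\Phi(x,y,\mu)\cdot\nabla u(s,x)$ and $\psi^\mu=u+\ep w^\mu$. By \eqref{eq:cell}, $\cL_{(x,\mu)}w^\mu+\mathcal B_\mu u=0$. By \eqref{eq:coefficients}, the product rule and the symmetry of $\nabla^2u$,
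\[
\mathcal B_\mu w^\mu+\mathcal C_\mu u=\gamma\cdot\nabla u+D:\nabla^2u=:F^s(x,y,\mu).
\]
Therefore
\begin{equation}\label{eq:generator}
(\partial_s+\mathcal A_\mu)\psi^\mu=\partial_su+F^s+\ep(\partial_s+\mathcal C_\mu)w^\mu .
\end{equation}
Moreover, \eqref{eq:regularity} and \eqref{eq:ubounds} give
\begin{equation}\label{eq:wbounds}
|w^\mu|+|(\partial_s+\mathcal C_\mu)w^\mu|\le C\jp y^q,\qquad |w^\mu-w^{\mu'}|\le C\jp y^q\rho(\mu,\mu').
\end{equation}

\smallskip\noindent\emph{Step 2: letting the measure move.}
Take a partition $0=s_0<\dots<s_n=t$, and write $\psi_i$ for $\psi^\mu$ with $\mu=\mu^\ep_{s_i}$. Apply the ordinary It\^o formula to $\psi_i$ on $[s_i,s_{i+1}]$ and sum. With $\Theta_s=(s,X^\ep_s,Y^\ep_s)$, this gives
\[
\E\psi_n(\Theta_t)-\E\psi_0(\Theta_0)
=\sum_{i=0}^{n-1}\int_{s_i}^{s_{i+1}}\E(\partial_s+\mathcal A_{\mu^\ep_s})\psi_i(\Theta_s)\,ds
+\sum_{i=0}^{n-1}\E(\psi_{i+1}-\psi_i)(\Theta_{s_{i+1}}).
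\]
By \eqref{eq:wbounds} and Lemma~\ref{lem:moments}, the left side is within $C\ep$ of $\E\phi(X^\ep_t)-u_0$. The second sum is bounded by $C\ep\sum_i\rho(\mu^\ep_{s_{i+1}},\mu^\ep_{s_i})$, and hence by $C\ep$, by Proposition~\ref{prop:length}.

Let the mesh tend to zero with $\ep$ fixed. The derivatives of $\Phi$ in $(x,y)$ of order at most two are Lipschitz in $\mu$, with a polynomial weight in $y$, and $s\mapsto\mu^\ep_s$ is uniformly continuous. So the integrand in the first sum converges uniformly to the expectation of \eqref{eq:generator}, evaluated at $\Theta_s$ with $\mu=\mu^\ep_s$. Using \eqref{eq:wbounds} again, we get
\begin{equation}\label{eq:step2}
\Bigl|\E\phi(X^\ep_t)-u_0-\int_0^t\E\bigl[\partial_su(s,X^\ep_s)+F^s_{Z_s}(Y^\ep_s)\bigr]ds\Bigr|\le C\ep .
\end{equation}

\smallskip\noindent\emph{Step 3: averaging.}
By \eqref{eq:regularity} and \eqref{eq:ubounds}, $F^s\in\Lip^\theta_0$ uniformly in $s$, and its average is $\bar\cL_\mu u(s,x)$. Proposition~\ref{prop:ergodic} and \eqref{eq:residual} bound the integrand in \eqref{eq:step2} by $C(\ep+e^{-\kappa s/\ep^2})$. Hence
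\begin{equation}\label{eq:step3}
|\E\phi(X^\ep_t)-u_0|\le C\ep .
\end{equation}

\smallskip\noindent\emph{Step 4: comparison with the limit.}
It\^o's formula for \eqref{eq:limit} gives
\[
\E\phi(X_t)-u_0=\int_0^t\E\bigl[(\partial_s+\bar\cL_{\mu^\ep_s})u+(\bar\cL_{\mu_s}-\bar\cL_{\mu^\ep_s})u\bigr](s,X_s)\,ds .
\]
The first term in the bracket is bounded by $C\ep$. The second is bounded by $C\rho(\mu^\ep_s,\mu_s)$, since $\bar\gamma$ and $\bar D$ are Lipschitz for $\rho$. Combining this with \eqref{eq:step3} and taking the supremum over $\phi$, we obtain
\[
\rho(\mu^\ep_t,\mu_t)\le C\ep+C\int_0^t\rho(\mu^\ep_s,\mu_s)\,ds,\qquad t\in[0,T].
\]
The left side is continuous in $t$, so Gronwall's inequality proves \eqref{eq:main}. Lemma~\ref{lem:lions} then gives \eqref{eq:mainG}. \qed

\section{Conclusions and Future Work}\label{sec:conclusions}

Although the slow component has a drift of order $1/\ep$, its law moves at bounded speed in a weak metric after a short initial layer. This reduces the theorem of \cite{BS} to a finite-dimensional corrector computation, in which the dependence on the measure need only be Lipschitz.

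Two extensions are not covered. With a common noise, as in \cite{Z}, the conditional law has a martingale part, so Proposition~\ref{prop:length} cannot be expected to hold. If the coefficients depend on the law of the fast component, as in \cite{LWX,HLX}, the frozen dynamics are nonlinear and Appendix~\ref{app:frozen} does not apply. It would be interesting to know whether a fixed-time estimate shortens the proofs in those settings as well.

\appendix
\section{Regularity of the Frozen Semigroup and the Poisson Equation}\label{app:frozen}

Recall that $P^z_r$ is the semigroup of the diffusion $Y^z$ with generator $\cL_z$. As in Lemma~\ref{lem:moments}, inequality \eqref{eq:lyapunov} with $\ep=0$ gives
\begin{equation}\label{eq:frozenmoments}
P^z_r\jp\cdot^p(y)\le e^{-\beta r}\jp y^p+C .
\end{equation}
If $h$ is continuous with polynomial growth, then $w(r,y)=P^z_rh(y)$ is continuous for $r\ge0$ and solves $\partial_rw=\cL_zw$ classically for $r>0$. For $h\in C_c^\infty$ this is (K). The general case follows by approximation, using \eqref{eq:frozenmoments} and \eqref{eq:parabolic}.

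\begin{lemma}\label{lem:decay}
The semigroup $P^z$ has a unique invariant probability measure $\pi_z$, whose moments are bounded uniformly in $z$. For each $p$, the operators $Q^z_r=P^z_r-\pi_z$ satisfy
\begin{align}
\|Q^z_rh\|_{0,p}&\le Ce^{-\kappa r}\|h\|_{0,p},\label{eq:decay}\\
\|Q^z_rh\|_{2,p+3}&\le\omega(r)\|h\|_{\theta,p},\qquad \omega(r)=C(1\wedge r)^{\theta/2-1}e^{-\kappa r}.\label{eq:smoothing}
\end{align}
\end{lemma}

\begin{proof}
Apply \eqref{eq:harnack} to $P^z_rh$ with $0\le h\in C_c^\infty$. For every $R$ this gives $\delta>0$, independent of $z$, such that $P^z_1(y,\cdot)\ge\delta P^z_{1/2}(0,\cdot)$ for $y\in\Ball_R$. Thus (H) applies to $P^z_1$ with $\mathcal V=\jp\cdot^p$, uniformly in $z$. The invariant measure of $P^z_1$, being unique, is invariant for the whole semigroup. Now \eqref{eq:frozenmoments} bounds its moments and extends \eqref{eq:decay} from integer times to all times.

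For \eqref{eq:smoothing}, let $\|h\|_{\theta,p}\le1$ and $w=P^z_\cdot h$. Fix $(r,y)$ and consider the cylinder
\[
\mathcal O=(r-\ell^2,r]\times\Ball_\ell(y),\qquad \ell=\frac{(1\wedge r)^{1/2}}{2\jp y}.
\]
Rescaled to the unit cylinder, the equation for $w$ has coefficients $a_z(y+\ell\,\cdot)$ and $\ell f_z(y+\ell\,\cdot)$. These are bounded and Lipschitz uniformly in $z,r,y$. By \eqref{eq:parabolic}, for any constant $M$,
\begin{equation}\label{eq:oscillation}
|\nabla w(r,y)|+|\nabla^2w(r,y)|\le C\ell^{-2}\sup_{\mathcal O}|w-M| .
\end{equation}
If $r\ge1$, take $M=\pi_zh$. By \eqref{eq:decay}, the supremum is at most $Ce^{-\kappa r}\jp y^p$. If $r<1$, take $M=h(y)$. For $(s,y')\in\mathcal O$, the process started at $y'$ satisfies $\E|Y^z_s-y|^2\le Cr\jp y^2$, so
\[
|w(s,y')-h(y)|\le C\,\E\bigl[|Y^z_s-y|^\theta(\jp y+\jp{Y^z_s})^p\bigr]\le Cr^{\theta/2}\jp y^{p+1}.
\]
In both cases \eqref{eq:oscillation} and \eqref{eq:decay} give \eqref{eq:smoothing}.
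\end{proof}

\begin{lemma}\label{lem:stability}
Let $F\in\Lip^\theta_0$ and $V^z_r=Q^z_rF_z$. Then, for some $q$ and all $r\geq0$,
\[
\|V^z_r-V^{z'}_r\|_{0,q}\le Ce^{-\kappa r}\rho(z,z').
\]
\end{lemma}

\begin{proof}
Put $H_s=(\cL_z-\cL_{z'})V^{z'}_s$. By \eqref{eq:Ldiff} and \eqref{eq:smoothing}, $\|H_s\|_{0,q}\le C\omega(s)\rho(z,z')$. It\^o's formula for $V^{z'}_{r-s}(Y^z_s)$ gives
\[
P^z_rV^{z'}_0-V^{z'}_r=\int_0^rP^z_{r-s}H_s\,ds .
\]
Letting $r\to\infty$ and using dominated convergence, we find $\pi_zV^{z'}_0=\int_0^\infty\pi_zH_s\,ds$. Subtract this from the previous identity. Since $Q^z_r$ annihilates constants, we obtain
\[
V^z_r-V^{z'}_r=Q^z_r(F_z-F_{z'})+\int_0^rQ^z_{r-s}H_s\,ds-\int_r^\infty\pi_zH_s\,ds .
\]
By \eqref{eq:decay} and the form of $\omega$, each term obeys the asserted bound, after decreasing $\kappa$.
\end{proof}

For the Poisson equation we use the operator $v\mapsto v(0)-\cL_zv$. It is invertible, so no centering condition has to be checked when we differentiate in $x$.

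\begin{lemma}\label{lem:poisson}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item For $h\in C^\theta_p$, the equation $v(0)-\cL_zv=h$ has a unique solution $v=S_zh$ in $\bigcup_qC^2_q$. It satisfies $v(0)=\pi_zh$ and $\|v\|_{2+\theta,p+4}\le C\|h\|_{\theta,p}$.
\item If $0\le n\le3$ and $F\in\Lip^\theta_n$, then $v_z=S_zF_z$ defines an element of $\Lip^{2+\theta}_n$. In particular, $\bar F(z)=v_z(0)$ belongs to $\Lip_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:smoothing}, the function $\tilde v=\int_0^\infty Q^z_rh\,dr$ satisfies $\|\tilde v\|_{2,p+3}\le C\|h\|_{\theta,p}$, and
\[
\cL_z\tilde v=\int_0^\infty\partial_rQ^z_rh\,dr=\pi_zh-h .
\]
So $v=\tilde v-\tilde v(0)+\pi_zh$ is a solution. The H\"older bound follows by applying \eqref{eq:elliptic}, around each point, to the equation $a_z:\nabla^2v=v(0)-h-f_z\cdot\nabla v$.

For uniqueness, suppose that $\cL_zv=v(0)$. It\^o's formula gives $P^z_rv=v+rv(0)$. Since $P^z_rv\to\pi_zv$, we conclude that $v(0)=0$ and that $v$ is constant. Thus $v=0$.

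(ii) By uniqueness,
\begin{equation}\label{eq:resolvent}
v_{z'}-v_z=S_z\bigl[F_{z'}-F_z+(\cL_{z'}-\cL_z)v_{z'}\bigr].
\end{equation}
Together with (i) and \eqref{eq:Ldiff}, this proves the case $n=0$. For $n\ge1$, take $z'=(x+\delta e_i,\mu)$ in \eqref{eq:resolvent}, divide by $\delta$, and let $\delta\to0$. The quotient of the bracket converges in $C^\theta_q$ for some $q$, and so
\[
\partial_{x_i}v_z=S_z\bigl[\partial_{x_i}F_z+\partial_{x_i}f_z\cdot\nabla_yv_z+\partial_{x_i}a_z:\nabla_y^2v_z\bigr].
\]
Suppose that the claim holds for $n-1$. Then $v\in\Lip^{2+\theta}_{n-1}$, so this bracket belongs to $\Lip^\theta_{n-1}$ by \eqref{eq:data}. A second use of the claim for $n-1$ gives $\partial_{x_i}v\in\Lip^{2+\theta}_{n-1}$, which completes the induction.
\end{proof}

\begin{proof}[Proof of \eqref{eq:regularity}]
Let $v_z=S_zb_z$. Then $v\in\Lip^{2+\theta}_3$, and $v_z(0)=\bar b(z)=0$, so $\cL_zv_z=-b_z$. Lemma~\ref{lem:poisson}(ii) with $F=v$ gives $\bar v\in\Lip_3$. Hence $\Phi=v-\bar v$ belongs to $\Lip^{2+\theta}_3$, and by Lemma~\ref{lem:poisson}(i) it is the unique solution of \eqref{eq:cell}. By \eqref{eq:coefficients} and \eqref{eq:data}, $\gamma,D\in\Lip^\theta_2$, and therefore $\bar\gamma,\bar D\in\Lip_2$. By \ref{A6}, $\bar D$ takes values in a compact convex set of positive definite matrices. The square root is smooth near that set, so $\bar D^{1/2}\in\Lip_2$.
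\end{proof}

\section{On Lions Derivatives and the Weak Metric}\label{app:lions}

A function $G$ on $\Pt$ is Lions differentiable if $U\mapsto G(\Law U)$ is Fr\'echet differentiable on $L^2$ of an atomless probability space. The gradient then has the form $\partial_\mu G(\Law U)[U]$. The next lemma is a version of the known relation between Lions and linear functional derivatives \cite[Section 5.4]{CD}. We include a proof for completeness.

\begin{lemma}\label{lem:lions}
Suppose that $G$ is Lions differentiable, and that $\partial_\xi^k\partial_\mu G$ is jointly continuous and bounded by $K$ for $k=0,1,2$. Then $|G(\mu')-G(\mu)|\le K\rho(\mu,\mu')$.
\end{lemma}

\begin{proof}
Let $U,U'\in L^2$, $U_s=(1-s)U+sU'$, $\lambda\in\Pt$ and $\delta\in(0,1)$. Consider a random variable that equals $U_s$ on an independent event of probability $\delta$, and otherwise equals a fixed variable with law $\lambda$. The chain rule in $s$ gives
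\begin{multline}\label{eq:mixture}
G\bigl((1-\delta)\lambda+\delta\Law U'\bigr)-G\bigl((1-\delta)\lambda+\delta\Law U\bigr)\\
=\delta\int_0^1\E\Bigl[\partial_\mu G\bigl((1-\delta)\lambda+\delta\Law U_s\bigr)[U_s]\cdot(U'-U)\Bigr]ds .
\end{multline}
First take $U,U'$ deterministic, sum \eqref{eq:mixture} over the sides of a triangle, divide by $\delta$, and let $\delta\to0$. This shows that $\partial_\mu G(\lambda)[\cdot]$ has zero circulation around every triangle. It is therefore the gradient of a function $\phi_\lambda\in K\mathcal T$.

Next let $U\sim\mu$, $U'\sim\mu'$ and $\lambda_t=(1-t)\mu+t\mu'$. For $0<\delta<1-t$, choose $\lambda$ with $(1-\delta)\lambda=\lambda_t-\delta\mu$. The left side of \eqref{eq:mixture} becomes $G(\lambda_{t+\delta})-G(\lambda_t)$. By dominated convergence, the continuous function $t\mapsto G(\lambda_t)$ has right derivative
\[
\int_0^1\E\bigl[\nabla\phi_{\lambda_t}(U_s)\cdot(U'-U)\bigr]ds=\int\phi_{\lambda_t}\,d(\mu'-\mu)
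\]
at every $t\in[0,1)$. This is at most $K\rho(\mu,\mu')$ in absolute value, which proves the lemma.
\end{proof}

\begin{proof}[Proof of \eqref{eq:data}]
Let $F$ and $n$ be as in \ref{A5}, and let $j\le n$. The bounds on $\partial_x^jF$ and $\partial_x^{j+1}F$ show that $\partial_x^jF_z\in C^\theta_p$ is bounded and Lipschitz in $x$. Let $\Delta F$ be a $j$-fold difference quotient of $F$ in $x$. Its Lions derivative is an average of $\partial_x^j\partial_\mu F$ over nearby values of $x$. Hence Lemma~\ref{lem:lions} applies, with $K=C\jp y^p$, to the functions
\[
\mu\mapsto\Delta F(x,y,\mu)\qquad\text{and}\qquad
\mu\mapsto\frac{\Delta F(x,y,\mu)-\Delta F(x,y',\mu)}{|y-y'|^\theta},\quad 0<|y-y'|\le2 .
\]
Letting the increments in $x$ tend to zero gives $\|\partial_x^jF_{(x,\mu)}-\partial_x^jF_{(x,\mu')}\|_{\theta,p}\le C\rho(\mu,\mu')$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} C. Andrieu and \'E. Moulines, \emph{On the ergodicity properties of some adaptive MCMC algorithms}, Ann. Appl. Probab. \textbf{16} (2006), 1462--1505.

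\bibitem{BS} Z. W. Bezemek and K. Spiliopoulos, \emph{Rate of homogenization for fully-coupled McKean-Vlasov SDEs} (2022), arXiv:2202.07753.

\bibitem{BLPR} R. Buckdahn, J. Li, S. Peng and C. Rainer, \emph{Mean-field stochastic differential equations and associated PDEs}, Ann. Probab. \textbf{45} (2017), 824--878.

\bibitem{CD} R. Carmona and F. Delarue, \emph{Probabilistic Theory of Mean Field Games with Applications I}, Springer, 2018.

\bibitem{CST} J.-F. Chassagneux, L. Szpruch and A. Tse, \emph{Weak quantitative propagation of chaos via differential calculus on the space of measures}, Ann. Appl. Probab. \textbf{32} (2022), 1929--1969.

\bibitem{Fr} A. Friedman, \emph{Partial Differential Equations of Parabolic Type}, Prentice-Hall, 1964.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{HM} M. Hairer and J. C. Mattingly, \emph{Yet another look at Harris' ergodic theorem for Markov chains}, Seminar on Stochastic Analysis, Random Fields and Applications VI, Progr. Probab. \textbf{63}, Birkh\"auser, 2011, 109--117.

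\bibitem{HLS} W. Hong, S. Li and X. Sun, \emph{Diffusion approximation for multi-scale McKean-Vlasov SDEs through different methods} (2022), arXiv:2206.01928.

\bibitem{HLX} Y. Hou, Y. Li and L. Xie, \emph{Asymptotic limit of fully coupled multi-scale non-linear stochastic system: the non-autonomous approximation method} (2024), arXiv:2412.13430.

\bibitem{Kh} R. Z. Khasminskii, \emph{On the principle of averaging the It\^o's stochastic differential equations}, Kybernetika \textbf{4} (1968), 260--279.

\bibitem{Kr} N. V. Krylov, \emph{Controlled Diffusion Processes}, Springer, 1980.

\bibitem{KS} N. V. Krylov and M. V. Safonov, \emph{A certain property of solutions of parabolic equations with measurable coefficients}, Math. USSR-Izv. \textbf{16} (1981), 151--164.

\bibitem{LWX} Y. Li, F. Wu and L. Xie, \emph{Poisson equation on Wasserstein space and diffusion approximations for McKean-Vlasov equation} (2022), arXiv:2203.12796.

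\bibitem{PSV} G. C. Papanicolaou, D. Stroock and S. R. S. Varadhan, \emph{Martingale approach to some limit theorems}, Papers from the Duke Turbulence Conference, Duke Univ. Math. Ser. III, 1977.

\bibitem{PV} E. Pardoux and A. Yu. Veretennikov, \emph{On Poisson equation and diffusion approximation 2}, Ann. Probab. \textbf{31} (2003), 1166--1192.

\bibitem{RX} M. R\"ockner and L. Xie, \emph{Diffusion approximation for fully coupled stochastic differential equations}, Ann. Probab. \textbf{49} (2021), no.~3.

\bibitem{SWY} Y. Sheng, F. Wu and G. Yin, \emph{On fast-slow mean-field forward-backward stochastic systems} (2026), arXiv:2609.28902.

\bibitem{STT} L. Szpruch, S. Tan and A. Tse, \emph{Iterative particle approximation for McKean-Vlasov SDEs with application to multilevel Monte Carlo estimation} (2017), arXiv:1706.00907.

\bibitem{XZ} L. Xie and X. Zhang, \emph{Uniform-in-time diffusion approximations for multiscale stochastic systems} (2026), arXiv:2604.00692.

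\bibitem{Z} A. Zitridis, \emph{Homogenization of conditional slow-fast McKean-Vlasov SDEs} (2023), arXiv:2308.05874.

\end{thebibliography}
\end{document}
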